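# Parallel dynamics of the fully connected Blume-Emery-Griffiths neural network at low load and arbitrary times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature parallel dynamics of the fully connected Blume-Emery-Griffiths network is analysed rigorously at small load α, with no restriction on the time. One explicit parameter, $\Lambda\propto Ne^{-\kappa/\alpha}$, governs the evolution. Starting from a pattern, the number of neurons changing per step obeys the closed recursion $n_{t+1}\simeq\sqrt{\Lambda n_t}$. All trajectories from a macroscopic neighbourhood of the pattern collapse for ever into one cluster, whose relative diameter is the square of the error rate up to powers of α. For $\alpha\sim\beta\kappa/\ln N$ and β < 1, which reaches twice the error-free load, the attractor is a unique fixed point. Apart from a discrete set of β, it is reached from the pattern in exactly $\lfloor\log_2\frac1{1-\beta}\rfloor$ steps, and for β > 1/2 the probability of ending in a two-cycle instead is asymptotic to πΛ/8. For β ≥ 1 the convergence time diverges.

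## 1 Introduction

The Blume-Emery-Griffiths (BEG) network stores three-state patterns in a bilinear and a biquadratic Hebbian coupling [1]. Bollé, Busquets Blanco and Shim [2] studied its zero-temperature parallel dynamics on the fully connected architecture. They obtained a signal-to-noise recursion for $N=\infty$, wrote out three steps, and derived fixed-point equations by assuming stationary local fields. A generating functional analysis [3] later showed that this recursion omits correlations after the third step, and corrected it.

The corrected equations have no known closed solution. They describe a limited time horizon, as do the rigorous results for related iterations [4–6], so they do not tell where a large finite network ends up. On the basis of simulations it was conjectured in [7] that two-cycles are absent from the retrieval region as $N\to\infty$.

Rigorous work on the outcome of retrieval has mainly compared the state with the stored pattern. In the Hopfield model a given pattern is stable up to $\alpha=1/(2\ln N)$ [8]. At small fixed α, Komlós and Paturi [9] showed that a macroscopic ball is attracted to an error rate of about $e^{-1/4\alpha}$. Burshtein [10] obtained the rate $e^{-1/2\alpha}$ for random cues, and this scale also appears in the analysis of fixed points in [11]. Capacity bounds for the BEG network are given in [12].

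In this work we compare trajectories with one another, which resolves the dynamics far below the scale of the errors. For all sufficiently small loads, fixed or decreasing like $1/\ln N$, we derive a closed recursion that includes all feedback. We then bound the entire later evolution at the scale of the *square* of the error rate. At logarithmic loads this gives the exact convergence time, a sharp threshold at twice the error-free load, and the conjecture of [7] below that threshold, together with the asymptotic probability of a cycle. The results do not extend to loads near the critical capacity.

A square-root response to a few changed neurons is familiar from asymmetrically diluted networks, which have no feedback [13]. To control the feedback we use the cavity idea [14], but remove a whole block of neurons at once. We combine it with factorial moments and with worst-case estimates in the spirit of [9].

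Section 2 defines the model and Section 3 derives the recursion. Section 4 treats long times, fixed points and two-cycles. Section 5 concerns the local field distribution, and Section 6 concludes. Two technical lemmas are proved in Appendices A and B.

## 2 The model

Fix an activity $a\in(0,1)$ and put $b=1-a$. The patterns $\xi^0,\dots,\xi^p\in\{-1,0,1\}^N$ have independent entries, equal to $+1$ and to $-1$ with probability $a/2$ each. The pattern to be retrieved is $\xi=\xi^0$. We write $\alpha=p/N$ and $L=1/\alpha$, and call $(\xi_i^\mu)_{0\le\mu\le p}$ *row* $i$. With $\eta_i^\mu=((\xi_i^\mu)^2-a)/(ab)$, the couplings and local fields are
$$J_{ij}=\frac1{a^2N}\sum_{\mu=0}^p\xi_i^\mu\xi_j^\mu,\quad K_{ij}=\frac1N\sum_{\mu=0}^p\eta_i^\mu\eta_j^\mu,\quad h_i(x)=\sum_{j\ne i}J_{ij}x_j,\quad\theta_i(x)=\sum_{j\ne i}K_{ij}x_j^2 .$$
Put $f_i=(h_i,\theta_i)$, with norm $|f|=|h|+|\theta|$. The parallel update is $F(x)_i=g(f_i(x))$. Here $g(h,\theta)$ is the state $z\in\{-1,0,1\}$ with the largest *score* $zh+z^2\theta$, and ties are broken by any fixed rule. The Hamming distance is denoted by $d$.

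The *overlaps* of a configuration $x$ are
$$m=\frac1{aN}\sum_j\xi_jx_j,\quad l=\frac1N\sum_j\eta_j^0x_j^2,\quad r_\mu=\frac1{a\sqrt N}\sum_j\xi_j^\mu x_j,\quad s_\mu=\frac1{\sqrt N}\sum_j\eta_j^\mu x_j^2,$$
for $1\le\mu\le p$, and its activity is $q=N^{-1}\sum_jx_j^2$. If $x_i=0$, then
$$h_i=\frac{\xi_im}a+\frac1{a\sqrt N}\sum_{\mu\ge1}\xi_i^\mu r_\mu,\qquad\theta_i=\eta_i^0l+\frac1{\sqrt N}\sum_{\mu\ge1}\eta_i^\mu s_\mu.\tag{1}$$

The results are expressed through
$$\kappa=\frac{\min(a^2,4b^2)}{a(1+b^2)},\qquad\nu=2b\,\mathbf 1_{a\le2/3}+a\,\mathbf 1_{a\ge2/3},\qquad\Lambda=\frac{\nu^2}{\pi^2a}\,Ne^{-\kappa L}.$$
For uniform patterns, $a=2/3$, one has $\kappa=3/5$ and $\nu=4/3$. We also use
$$v^2=\frac{\alpha(1+b^2)}{ab^2},\qquad w=\frac v{\sqrt{aN}},\qquad\rho=\frac{\nu e^{-\kappa L/2}}{\sqrt{2\pi}\,v}.$$
Near the pattern, $v$ is the standard deviation of $\pm h+\theta$, and $w$ is that of a single coupling $\pm J_{ij}+K_{ij}$. The quantity ρ will be the density of fields at the switching threshold.

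Throughout, $D$ is an arbitrary constant and $L_0\le L\le D\ln N$. Constants $c,C>0$ depend only on $a$ and $D$. The large constant $L_0$ may also depend on stated tolerances. A term $o(1)$ tends to zero as $L\to\infty$, uniformly in $N$. *With overwhelming probability* (w.o.p.) means with probability at least $1-Ce^{-c\ln^2N}$. In particular, every sufficiently small fixed α is covered as $N\to\infty$.

## 3 Recursive dynamical scheme

Let $\sigma(t)=F^t(\xi)$ and $n_t=d(\sigma(t),\sigma(t-1))$. Changing $n$ neurons should move the other fields by about $w\sqrt n$, so that about $N\rho w\sqrt{2n/\pi}=\sqrt{\Lambda n}$ of them cross the threshold. Accordingly, define
$$\bar n_1=\frac{\nu Ne^{-\kappa L/2}}{\sqrt{2\pi\kappa L}},\qquad\bar n_{t+1}=\sqrt{\Lambda\bar n_t},\qquad\text{that is,}\qquad\bar n_t=\Lambda\Big(\frac{\bar n_1}\Lambda\Big)^{2^{1-t}}.$$

**Theorem 1.** *Let δ > 0. W.o.p., $|n_t/\bar n_t-1|\le\delta$ for every $t\ge1$ with $\bar n_t\ge L^8(1+\Lambda)$.*

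### 3.1 Two estimates

Our block size and field resolution are
$$k=\lceil L^6(1+\Lambda)\rceil,\qquad u_*=L^2\sqrt{k/N}.$$
They satisfy
$$c\ln^6N\le k\le\alpha^{20}N,\qquad\ln(eN/k)\le CL.\tag{2}$$
For the first inequality, note that either $L\ge(\ln N)/2\kappa$ or $\Lambda\ge c\sqrt N$.

Call $x$ *regular* if its overlaps satisfy

- (R1) $m$, $l$, $\frac1p\sum r_\mu^2$ and $\frac bp\sum s_\mu^2$ are within $\alpha^2$ of 1;
- (R2) $\max_\mu(|r_\mu|+|s_\mu|)\le\alpha^3\sqrt N$;
- (R3) $\sum_\mu\operatorname{dist}(\omega r_\mu,\mathbb Z)^2\ge cp\min(\omega^2,1)$ for $|\omega|\le L$.

Write Δ for the value at $y$ minus the value at $x$. For $n\le3\alpha^6N$, call the pair $(x,y)$ *$n$-regular* if $x$ is regular and

- (P1) $|\Delta m|+|\Delta l|+N^{-1/2}\max_\mu(|\Delta r_\mu|+|\Delta s_\mu|)\le Cn/N$;
- (P2) $\frac a{\alpha n}\sum(\Delta r_\mu)^2$ and $\frac{ab}{\alpha n}\sum(\Delta s_\mu)^2$ are within $\sqrt\alpha$ of 1;
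- (P3) $|\sum r_\mu\Delta r_\mu|+|\sum s_\mu\Delta s_\mu|\le\alpha^3\sqrt{nN}$.

Let $\mathcal B=\{x:d(x,\xi)\le\alpha^6N\}$. A change between $+1$ and $-1$ is a *reversal*.

**Lemma 1.** *There are $\delta_0>0$ and an event Ω with $P(\Omega^c)\le(k/N)^{2k}$ on which the following hold for all configurations.*

1. *If $d(x,\xi)\le n$ and $\alpha^6N\le n\le\delta_0N$, then $d(F(x),\xi)\le n/2$.*
2. *If $d(x,y)\le n$, $n\ge k$ and $1\le j\le n$, fewer than $j$ neurons have $|f_i(x)-f_i(y)|>Cn/\sqrt{jN}$. In particular, if $d(x,y)=O(k)$, fewer than $\alpha^2k$ neurons have $|f_i(x)-f_i(y)|>u_*$.*
3. *Every $x\in\mathcal B$ is regular. If $x,y\in\mathcal B$ differ at $n(1+O(\alpha))$ sites, $n\ge k$, with $O(\alpha n)$ reversals, then $(x,y)$ is $n$-regular.*

A neuron is *$u$-soft* if $g$ is not constant on the closed ball of radius $u$ around its fields.

**Lemma 2.** *Fix the overlaps of a regular $x$, and compute $f=(h,\theta)$ from (1) with an independent random row.*

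1. *For $w\le u\le C\alpha$, the neuron is $u$-soft with probability at most $Cu\sqrt{L\Lambda/N}$.*
2. *$P(g(f)\ne\xi_i)=(1+o(1))\bar n_1/N$.*
3. *For $Lu_*\le u\le\alpha^2$ and either sign, $P(0<\pm(|h|+\theta)<u)=(1+o(1))\rho u$.*
4. *Let $(x,y)$ be $n$-regular with $n\ge L^7k$, and compute $f'$ from the overlaps of $y$ and the same row. Then $P(g(f)\ne g(f'))=(1+o(1))\sqrt{\Lambda n}/N$.*

*In 2 and 4, reversals account for a fraction at most $e^{-cL}$ of the probability. These statements remain true when the events are enlarged or shrunk by $O(u_*)$ in field space.*

### 3.2 Removing a block of neurons

For a set $A$ of at most $k$ neurons, let $\sigma^A(t)$ be the trajectory from ξ with the neurons of $A$ held at 0, also at time 0. It depends only on the rows outside $A$. Given those rows, the field histories of the neurons in $A$ are independent and are given by (1). On Ω, all these trajectories stay in $\mathcal B$ by Lemma 1.1.

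**Lemma 3.** *Assume Ω. Suppose that one of σ and $\sigma^A$ has at most $5k$ $u_*$-soft neurons outside $A$ at each time before $t$. Then the two trajectories are within distance $7k$ up to time $t$.*

*Proof.* Use induction on time. A neuron on which the next configurations disagree belongs to $A$, is $u_*$-soft, or has fields differing by more than $u_*$. By Lemma 1.2, these classes have at most $k$, $5k$ and $k$ members. ∎

Let $\Omega_t$ be the event that Ω holds and σ has at most $4k$ $2u_*$-soft neurons at each time before $t$. On $\Omega_t$, Lemma 3 applies to every $A$.

Fix $t'\le t$ and a set $Q$ of triples $(\xi_i,f,f')$. Let $N_Q$ count the neurons whose triple $(\xi_i,f_i(\sigma(t)),f_i(\sigma(t')))$ lies in $Q$. The *cavity triple* is defined in the same way from $\sigma^A$. Write $Q^u$ and $Q^{-u}$ for $Q$ enlarged and shrunk by $u$ in both field arguments.

**Lemma 4.** *Let $0<\delta<1$ and $E\subset\Omega_t$. Suppose that on $E$, for every $A$ of size $k$, the overlaps of $(\sigma^A(t),\sigma^A(t'))$ lie in a deterministic set $\mathcal D$. Suppose also that, for overlaps in $\mathcal D$, an independent row gives a triple in $Q^{u_*}$ with probability at most $\pi_+$, and in $Q^{-3u_*}$ with probability at least $\pi_-$. Then, outside a subset of $E$ of probability at most $2e^{-\delta k/2}$,*
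$$(1-\delta)N\pi_--3k\le N_Q\le(1+\delta)N\pi_++3k\quad\text{on }E.$$

*Proof.* Put $j=\lfloor2\alpha^2k\rfloor$. By (2),
$$\binom kj(N/k)^j\le e^{C\alpha k}.\tag{3}$$

*Upper bound.* Let $\pi=\max(\pi_+,k/N)$. Suppose that $E$ holds and all neurons of $A$ have triples in $Q$. By Lemmas 3 and 1.2, all but $j$ of them have cavity triples in $Q^{u_*}$. Conditional independence and (3) give
$$\mathrm E\Big[\binom{N_Q}k;E\Big]\le\binom Nk\binom kj\pi^{k-j}\le e^{C\alpha k}\frac{(N\pi)^k}{k!}.$$
Hence $P(E,\,N_Q\ge(1+\delta)N\pi+k)\le e^{C\alpha k}(1+\delta)^{-k}\le e^{-\delta k/2}$.

*Lower bound.* Put $M=(1-\delta)N\pi_-$. We may assume $M\ge3k$. Let $E'=E\cap\{N_Q\le M-3k\}$. For a given $A$, let $H$ be the set of values of the rows outside $A$ that can be completed to a sample in $E'$. Then $P(H)\ge P(E')$. Comparing with such a completion shows that on $H$:

- the cavity overlaps lie in $\mathcal D$;
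- $\sigma^A$ has at most $5k$ $u_*$-soft neurons outside $A$ at each time before $t$;
- at most $M-2k$ neurons outside $A$ have cavity triples in $Q^{-u_*}$.

With probability at least $P(E')\pi_-^k-P(\Omega^c)$, both $H$ and Ω hold and all cavity triples in $A$ lie in $Q^{-3u_*}$. Lemma 3 then applies, using its hypothesis on $\sigma^A$. Let $S$ be the set of neurons whose true triples lie in $Q^{-2u_*}$. Lemma 1.2 gives $|S|\le M$ and $|A\setminus S|\le j$.

The set $S$ does not depend on $A$. In any sample, therefore, at most $\binom kjM^{k-j}N^j/k!$ sets $A$ have these two properties. Summing over $A$ and using (3),
$$\binom Nk\big(P(E')\pi_-^k-P(\Omega^c)\big)\le e^{C\alpha k}\frac{M^k}{k!}.$$
Since $\pi_-\ge k/N$, it follows that $P(E')\le e^{C\alpha k}(1-\delta)^k+(k/N)^k\le e^{-\delta k/2}$. ∎

By (2), we may apply Lemma 4 polynomially many times in $N$ and retain overwhelming probability.

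First apply it to the number $S_t(u)$ of $u$-soft neurons in $\sigma(t)$, for $u=2u_*,4u_*,\dots$ up to $2\alpha$. Lemma 2.1 gives $S_t(u)\le3k+Cu\sqrt{LN\Lambda}$ on $\Omega_t$. At $u=2u_*$ this is at most $3k+Ck/\sqrt L\le4k$, so $\Omega_{t+1}$ holds. By induction, w.o.p. $\Omega_N$ holds and
$$S_t(u)\le4k+Cu\sqrt{LN\Lambda}\qquad(t\le N,\ 0<u\le\alpha).\tag{4}$$

### 3.3 Proof of Theorem 1

Take δ small. We prove by induction the stated estimate, together with the claim that step $t$ contains at most $\alpha n_t$ reversals. The theorem concerns $O(\ln L)$ steps, and for each of them $\bar n_t\ge L^2k/2$. For $t=1$, both claims follow from Lemmas 4 and 2.2.

Suppose that they hold at step $t$ and that $\bar n_{t+1}\ge L^8(1+\Lambda)$. Fix a possible value $n$ of $n_t$. Then $n\ge cL^4k^2/\Lambda\ge L^7k$. By Lemmas 3 and 1.3, every pair $(\sigma^A(t),\sigma^A(t-1))$ is $n$-regular.

For $Q=\{g(f)\ne g(f')\}$ and $t'=t-1$ we have $N_Q=n_{t+1}$. Lemmas 4 and 2.4, with a union bound over $n$, give
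$$\Big|\ln\frac{n_{t+1}}{\sqrt{\Lambda n_t}}\Big|\le\frac\delta4 .$$
They also bound the number of reversals by $3k+Ce^{-cL}\sqrt{\Lambda n}\le\alpha n_{t+1}$. Finally,
$$|\ln(n_{t+1}/\bar n_{t+1})|\le\tfrac12|\ln(n_t/\bar n_t)|+\delta/4,$$
so the logarithmic error stays below δ/2. ∎

## 4 Fixed points and two-cycles

### 4.1 Confinement at all later times

**Theorem 2.** *Let δ > 0. There is a deterministic $t_0\le C\ln L$ such that w.o.p., for every $y$ with $d(y,\xi)\le\delta_0N$ and every $t\ge t_0$,*
$$d(F^t(y),\sigma(t_0))\le CL^6(1+\Lambda),\qquad|d(F^t(y),\xi)-\bar n_1|\le\delta\bar n_1+CL^6(1+\Lambda).$$
*For fixed $\varepsilon_0>0$, the same holds w.o.p. for a cue $y$ with $m(y),l(y)\ge\varepsilon_0$ such that $(y,\xi)$ is independent of the other patterns.*

The cues in the first statement may depend on all patterns. The second statement covers the initial conditions of [2] with $m_0,l_0>0$.

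At fixed α, the values of $m$, $l$ and $q$ at times beyond $t_0$, including times that grow with $N$, therefore differ by at most $C\alpha^{-6}e^{-\kappa/\alpha}$ for large $N$. Thus the order of the limits $t\to\infty$ and $N\to\infty$ matters at most at the level of the squared error rate.

*Proof.* Put $R=28^3k$. Suppose that $d(y,\sigma(t))\le n$, with $R\le n\le2\alpha^6N$ and $t\le N$. Use Lemma 1.2 with
$$j=\lceil n^{2/3}k^{1/3}+L^3n^2/N\rceil\le n .$$
The resulting field bound $u$ is at most α and at most $Cn^{2/3}k^{-1/6}N^{-1/2}$. By (4) and $\Lambda\le k/L^6$,
$$d(F(y),\sigma(t+1))\le j+S_t(u)\le\max\{14n^{2/3}k^{1/3},\ 2L^3n^2/N\}\le n/2.\tag{5}$$

When the second term in the maximum is the larger, $\ln(N/2L^3n)$ doubles. When the first is the larger, $\ln(n/14^3k)$ is multiplied by 2/3. Both logarithms lie between $\ln8$ and $CL$, so the distance falls to $R/2$ in $O(\ln L)$ steps.

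By Lemma 1.1, the ball of radius $\delta_0N$ enters $\mathcal B$ in $O(\ln L)$ steps. For a suitable $t_0$ we thus have $d(F^{t_0}(y),\sigma(t_0))\le R/2$ throughout that ball. Taking $y=\sigma(1)$ gives $d(\sigma(t_0+1),\sigma(t_0))\le R/2$. By (5), $F$ then maps the ball of radius $R$ around $\sigma(t_0)$ into itself. This proves the first bound. The second follows by applying Lemmas 4 and 2.2 at time $t_0$, which counts the errors of $\sigma(t_0+1)$.

An independent cue enters $\mathcal B$ in one step, as shown in Appendix A. ∎

### 4.2 The attractor for small Λ

**Theorem 3.** *Let $\Lambda\le1$.*

1. *With probability at least $1-\Lambda\ln^{18}N$, all configurations within $\delta_0N$ of ξ reach the same fixed point within $t_0+2$ steps.*
2. *Suppose that $\bar n_T\ge\ln^{20}N$ and $\bar n_{T+1}\le\ln^{-20}N$ for some $T=T_N\ge1$. Then, with probability tending to one, σ first reaches a fixed point at time $T$. Moreover,*
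$$P(\sigma\text{ ends in a two-cycle})\sim\frac{\pi\Lambda}8,\qquad P(\text{the }\delta_0N\text{-ball reaches more than one attractor})\sim\frac{\pi\Lambda}4 .$$

**Corollary.** *Let $\alpha\ln N\to\beta\kappa$, with β > 0. If β < 1 is not of the form $1-2^{-j}$, the convergence time of σ equals $\lfloor\log_2\frac1{1-\beta}\rfloor$ with probability tending to one. If β ≥ 1, the time needed to reach any attractor diverges in probability.*

*Proof of the Corollary.* We have $\bar n_t=N^{1-(1-2^{-t})/\beta+o(1)}$. For β < 1/2, Lemma 2.2 and a union bound show that ξ itself is stable. For 1/2 < β < 1, use Theorem 3.2. For β ≥ 1, Theorem 1 shows that $n_t$ decreases strictly for any fixed number of steps. This is impossible on an attractor, whose period is at most two [2]. ∎

*Proof of Theorem 3.* We disregard events whose complements have overwhelming probability. This is permitted because $\Lambda\ge N^{-C}$.

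*Step 1: soft neurons.* Hoeffding's inequality gives $|J_{ij}|+|K_{ij}|\le N^{-1/2}\ln N$ for all $i\ne j$. Since $k\le C\ln^6N$, configurations at distance $O(k)$ have *all* their fields within
$$u_1=N^{-1/2}\ln^8N$$
of each other. If $|A|\le3$ and all neurons of $A$ are $3u_1$-soft in $\sigma(t)$, $t\le t_0$, they are therefore $4u_1$-soft in $\sigma^A(t)$. Given the other rows, Lemma 2.1 bounds the probability of this by
$$(\lambda/N)^{|A|},\qquad\lambda=\sqrt\Lambda\ln^9N.\tag{6}$$

Let $U$ be the set of $u_1$-soft neurons in $\sigma(t_0)$. By Theorem 2, from time $t_0+1$ the neurons outside $U$ are frozen, in the same states for all cues. If $|U|\le1$, the remaining neuron freezes one step later, since it has no self-coupling. By (6), $P(|U|\ge2)\le\lambda^2$. This proves part 1.

*Step 2: the last step.* Under the hypotheses of part 2, $\Lambda=\bar n_{T+1}^2/\bar n_T\le\ln^{-60}N$. Theorem 1 gives $\bar n_T/2\le n_T\le2\bar n_T$. Hence $T\le t_0$, and $(\sigma^A(T),\sigma^A(T-1))$ is $n_T$-regular for $|A|\le2$.

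By Hoeffding's inequality, (P1) and (P2), the cavity fields of $i\in A$ at these two times differ by at most $u_2=w\sqrt{\bar n_T}\ln N$. Note that $u_1=o(w\sqrt{\bar n_T})$ and $u_2=o(\alpha)$. A neuron $i$ that changes at step $T+1$ is thus $2u_2$-soft in $\sigma^{\{i\}}(T)$. Lemma 2.1 gives
$$P(n_{T+1}>0)\le C\bar n_{T+1}\ln N .$$
This proves the statement on the time.

*Step 3: reduction to two neurons.* Let $\mathcal G$ be the event that the preceding w.o.p. statements hold, that $n_{T+1}=0$, and that no neuron is $3u_1$-soft at any time up to $T$. By (6) and Step 2, $P(\mathcal G^c)\le C\ln^{-19}N$.

For $A=\{i,j\}$, let $H_A$ be the event that the rows outside $A$ can be completed to a sample in $\mathcal G$. Then $P(H_A^c)\le P(\mathcal G^c)$. On $H_A$, the cavity trajectory equals $x=\sigma^A(T)$ from time $T$ on, and no neuron outside $A$ is ever $2u_1$-soft in it. Restoring $i$ and $j$ therefore leaves the other neurons' trajectories unchanged, and $U\subset A$.

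Let $\mathcal C$ be either of the two events in the theorem. It requires $|U|\ge2$. By (6), the case $|U|\ge3$ has probability at most $\lambda^3=o(\Lambda)$. The events $\{U=A\}\setminus H_A$ have total probability at most $\lambda^2P(\mathcal G^c)=o(\Lambda)$. Hence
$$P(\mathcal C)=\sum_{|A|=2}P(\mathcal C\cap H_A)+o(\Lambda).\tag{7}$$

*Step 4: the two-neuron system.* Condition on outside rows in $H_A$. On $\mathcal C$, both $i$ and $j$ are $2u_1$-soft in $x$. We use the channels and exceptional neurons defined in Appendix B. By (B.1), the case where $i$ or $j$ is $2u_2$-exceptional contributes at most $\lambda^2e^{-cL}=o(\Lambda)$ to (7), since $L\ge c\ln N$.

Otherwise, from time $T$ each neuron moves in a single channel. Thus $\sigma_i(t)=e_iz_i(t)$ with $z_i\in\{0,1\}$, and likewise for $j$. Put
$$G_i=e_ih_i(x)+\theta_i(x),\qquad\gamma=e_ie_jJ_{ij}+K_{ij}.$$
Apart from ties, which have zero limiting measure below, for $t\ge T$ we have
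$$z_i(t+1)=\mathbf 1\{G_i+\gamma z_j(t)>0\},\qquad z_j(t+1)=\mathbf 1\{G_j+\gamma z_i(t)>0\}.$$
This system has one attractor, a fixed point, unless both $G_i$ and $G_j$ lie between 0 and $-\gamma$. In that case each neuron copies the other if γ > 0, and negates it if γ < 0. Two of the four states are then fixed, and the other two form a cycle. By Theorem 2, this system describes all attractors reached from the ball.

Let $\Delta G_i$ be the cavity value of $e_ih_i+\theta_i$ at time $T-1$ minus its value at time $T$. Then $z_i(T)=\mathbf 1\{\Delta G_i>0\}$ unless $|\Delta G_i|=O(u_1)$. That exception is negligible on the scale $w\sqrt{n_T}$.

*Step 5: the constant.* Condition also on row $i$ and on $\xi_j$. The mean of γ is $O(1/N)$, and w.o.p.
$$\operatorname{Var}\gamma=\frac1{N^2}\sum_{\mu\ge1}\Big(\frac{(\xi_i^\mu)^2}{a^3}+\frac{(\eta_i^\mu)^2}{ab}\Big)=(1+o(1))w^2 .$$
By (1), the covariance of γ with a cavity field of $j$ is $O(1/N)$ times the noise in the corresponding field of $i$. It is therefore $O(\ln N/N)$. So (B.2) applies to row $j$, with $u=w$ and with $Z$ the centred version of $(\gamma/w,\ \Delta G_j/(w\sqrt{n_T}))$.

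Let ζ be standard normal and $y=G_i/w$. Averaging over $\xi_j$ and summing over its channels, the conditional probability that both $G_i$ and $G_j$ lie between 0 and $-\gamma$ is
$$\rho w\,(\psi(y)+o(1)),\qquad\psi(y)=\mathrm E\big[|\zeta|;\ y\text{ lies between }0\text{ and }-\zeta\big].$$
By (B.1) it is at most $C\rho we^{-|y|/2}$. The sign of $\Delta G_j$ is asymptotically fair and independent of $(G_j,\gamma)$, so requiring that σ enters the cycle halves this probability.

Now integrate over row $i$ using (B.2), and note that $\int\psi=\mathrm E\zeta^2=1$. The sum in (7) for non-uniqueness is asymptotic to
$$\binom N2\rho^2w^2\sim\frac{\nu^2Ne^{-\kappa L}}{4\pi a}=\frac{\pi\Lambda}4,$$
and the sum for the two-cycle to half of this. ∎

## 5 Local field distribution

The Maxwell construction of [2] predicts a gap around the switching line $|h|+\theta=0$. At small load its width is of order $\alpha\rho$, that is, $\sqrt\alpha\,e^{-\kappa/2\alpha}$. We can determine the actual distribution almost down to this scale.

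**Theorem 4.** *Let δ > 0, and let $u\le\alpha^2$ satisfy $N\rho u\ge L^8(1+\Lambda)$. W.o.p., for the cues of Theorem 2 and all $t\ge t_0$, the number of neurons with $0<|h_i|+\theta_i<u$ lies between $(1-\delta)N\rho u$ and $(1+\delta)N\rho u$. The same holds for the interval $(-u,0)$.*

*Proof.* Since $N\rho\le C\sqrt{LN\Lambda}$, the hypothesis gives $u\ge cL^{5/2}u_*$ and $k=o(N\rho u)$. Apply Lemmas 4 and 2.3 to $\sigma(t_0)$, with the interval enlarged and shrunk by $u_*$. By Theorem 2 and Lemma 1.2, the fields of any configuration in question are within $u_*$ of those of $\sigma(t_0)$, with fewer than $k$ exceptions. ∎

At fixed small α, any gap along this line therefore has width at most $\alpha^{-8}e^{-\kappa/2\alpha}$, in either order of limits. The gap of [2] displaces of order $N\alpha\rho^2\asymp\Lambda$ neurons. The threshold β = 1 is thus the load at which it becomes wide enough to affect a single neuron.

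## 6 Conclusions

At low load, the parallel dynamics of the BEG network is governed by Λ. The number of changes per step follows a square-root recursion towards Λ, and all later motion stays within a Hamming radius of order $1+\Lambda$, up to powers of α. Between the error-free load $\kappa/(2\ln N)$ and twice that load, retrieval makes errors but has a unique outcome. The convergence time grows by one step at each load $(1-2^{-T})\kappa/\ln N$.

For uniform patterns, the two-cycle probability in Theorem 3 is asymptotic to $Ne^{-3/(5\alpha)}/3\pi$. For the size $N=6000$ used in [2], one has $\kappa/\ln N\approx0.069$, against a replica capacity of 0.091. Our theorems give no numerical guarantee at that size. They do suggest that the rarity of cycles reported in [7] may be a finite-size effect.

Several questions remain open. We have not computed $L_0$, and the exact step counts and the constant π/8 are proved only for the trajectory from the pattern. We have not determined the attractors when Λ is of order one or larger, nor whether the two limits commute exactly at fixed α.

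## Appendix A: Proof of Lemma 1

Let $W$ be either $\frac1{a^2N}\sum_{\mu\ge1}\xi^\mu\xi^{\mu T}$ or $\frac1N\sum_{\mu\ge1}\eta^\mu\eta^{\mu T}$. The respective means are $\frac\alpha aI$ and $\frac\alpha{ab}I$. Let $W^\circ$ be $W$ with either its mean or its diagonal removed. For fixed vectors $y,y'$, the form $y^TW^\circ y'$ is a sum of $p$ independent centred variables with subexponential norm at most $C\|y\|\|y'\|/N$. Bernstein's inequality [15] gives
$$P\Big(|y^TW^\circ y'|>C\|y\|\|y'\|\frac{\sqrt{p\ell}+\ell}N\Big)\le2e^{-\ell}.$$

Condition on ξ. Let $V_n$ consist of ξ, its entrywise square, and all vectors in $\{0,\pm1,\pm2\}^N$ with at most $n$ nonzero entries. Then $|V_n|\le2+(5eN/n)^n$. Take $\ell=10n\ln(eN/n)$ and sum over $n\ge k$. Except with probability $\frac12(k/N)^{2k}$,
$$|y^TW^\circ y'|\le C\|y\|\|y'\|\,\epsilon(n/N)\quad(y,y'\in V_n,\ n\ge k),\qquad\epsilon(\phi)=\sqrt{\alpha\phi\ln\tfrac e\phi}+\phi\ln\tfrac e\phi.\tag{A.1}$$

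The event Ω consists of (A.1) and the following three properties:

- $|\,\|\xi\|^2/(aN)-1|\le\alpha^3$;
- $\max_\mu(|r_\mu(\xi)|+|s_\mu(\xi)|)\le\alpha^4\sqrt N$;
- the empirical distribution function of the $r_\mu(\xi)$ is uniformly within $\alpha^2$ of the standard normal one.

Given ξ, the $r_\mu(\xi)$ are independent and identically distributed. By the Hoeffding, Berry–Esseen and Dvoretzky–Kiefer–Wolfowitz inequalities, the three properties fail with probability at most $Cpe^{-c\alpha^8N}$. By (2), this is below $\frac12(k/N)^{2k}$.

*Part 1.* For small $\delta_0$ we have $m,l\ge1/2$. The signal then favours $\xi_i$ by a fixed margin, so an error requires noise of size at least $c$. Suppose that there are more than $n/2$ errors. Sum the absolute noises over $\lceil n/2\rceil$ of them, using (A.1) with a sign vector and the decomposition $x=\xi+(x-\xi)$, and likewise for the squares. With $\phi=n/N$,
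$$cn\le C\sqrt{nN}\,\epsilon(\phi)=Cn\Big(\sqrt{\alpha\ln\tfrac e\phi}+\sqrt\phi\ln\tfrac e\phi\Big).$$
This is false for $\alpha^6\le\phi\le\delta_0$ when $\delta_0$ and α are small.

For an independent cue as in Theorem 2, condition on it and add it and its square to $V_n$. The margin is at least $\varepsilon_0$, and the same inequality excludes $\alpha^6N$ errors.

*Part 2.* By (2), $\epsilon(n/N)\le C\sqrt{n/N}$ for $n\ge k$. By (A.1), the sum of $|f_i(x)-f_i(y)|$ over any $j$ neurons is at most $Cn\sqrt{j/N}+Cjn/N$, where the last term comes from the pattern ξ. Divide by $j$.

*Part 3.* The sums in (R1), (P2) and (P3) are bilinear forms in the two matrices $W$. Write $W=\mathrm EW+W^\circ$ and $x=\xi+(x-\xi)$. Since $\epsilon(C\alpha^6)=o(\alpha^3)$, these three conditions follow from (A.1). For (P2), use that the differences of the configurations and of their squares both have squared norm $n(1+O(\alpha))$. In (P3), the mean contributes $O(\alpha n)=O(\alpha^4\sqrt{nN})$. Conditions (R2) and (P1), and the bounds on $m$ and $l$, follow from boundedness of the entries.

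For (R3), the set of $r\in[0,1]$ with $\operatorname{dist}(\omega r,\mathbb Z)\ge\min(|\omega|,1)/10$ consists of at most $L+2$ intervals, of total length at least 1/2. It therefore contains at least $cp$ of the $r_\mu(\xi)$, so (R3) holds for ξ. For $x\in\mathcal B$, (A.1) gives $\sum(r_\mu(x)-r_\mu(\xi))^2\le C\alpha^6p$. Multiplied by $\omega^2$, this is at most $C\alpha^4p\min(\omega^2,1)$. Hence (R3) holds for $x$ with a smaller constant. ∎

## Appendix B: Proof of Lemma 2

*Channels.* Condition on $\xi_i$. A *channel* is a sign $e$, where $e=\pm1$ if $\xi_i=0$ and $e=\xi_i$ otherwise. It describes switching between the states 0 and $e$. Consider the following forms $Y$. By (1), (R1) and $\mathrm E[\xi\eta]=0$, the means and variances are correct up to factors $1+O(\alpha^2)$.

| Type | $\xi_i$ | $Y$ | Mean | Variance | $\kappa_Y$ |
|---|---|---|---|---|---|
| principal | $0$ | $eh+\theta$ | $-1/b$ | $v^2$ | $a/(1+b^2)$ |
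| principal | $\pm1$ | $-(\xi_ih+\theta)$ | $-2/a$ | $v^2$ | $4b^2/(a(1+b^2))$ |
| secondary | $0$ | $\theta$ | $-1/b$ | $\alpha/(ab^2)$ | $a$ |
| secondary | $\pm1$ | $-\xi_ih$ | $-1/a$ | $\alpha/a$ | $1/a$ |

In each case $(\mathrm EY)^2/\operatorname{Var}Y=\kappa_YL+o(1)$. The smallest exponent is κ, the mean number of channels attaining it is ν, and the secondary exponents are at least $a>\kappa$.

Call the neuron *$u$-exceptional* if its secondary form is at least $-u$. If it is not, then on the ball of radius $u$ around $f$ the function $g$ takes only the values 0 and $e$ for one channel $e$, according to the sign of $eh+\theta$. For $\xi_i=0$ this holds because the two principal forms add up to $2\theta$. Also, if the neuron is $u$-soft, then $|X|\le2u$ for some difference $X$ of two scores, and $Y\ge-u$ for some form in the table.

*Three estimates.* Call a vector $Z=\sum_{\mu\ge1}Z_\mu(\xi_i^\mu)$ of bounded dimension *admissible* if its summands are centred and bounded by $\alpha^2$, its covariance is bounded, and its covariances with $h$ and θ are $o(\alpha)$. We claim that, for admissible $Z$, $u\ge w$ and $u'\ge0$,
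$$\mathrm E[e^{|Z|};\ |X|\le u,\ Y\ge-u']\le C\min(u\sqrt L,1)\,e^{CLu'}e^{-\kappa_YL/2}.\tag{B.1}$$
If $Y$ is principal, $w\le u=o(\alpha)$ and $\operatorname{Cov}Z\to I$, then
$$\frac{\sqrt{2\pi}\,v}u\,e^{\kappa_YL/2}\,P\big((Y/u,Z)\in\cdot\,\big)\longrightarrow\text{Lebesgue}\otimes\mathcal N(0,I)\tag{B.2}$$
on sets that are bounded in the first coordinate and have null boundary. Finally, for principal $Y$ and $y=o(\alpha)$,
$$P(Y>y)=(1+o(1))\,e^{-\kappa_YL/2}/\sqrt{2\pi\kappa_YL}.\tag{B.3}$$
Limits are taken along arbitrary sequences with $L\to\infty$, which gives the required uniformity.

We use Cramér's tilt, with $\tau=-\mathrm EY/\operatorname{Var}Y\asymp L$. By (R2), the summands of $\tau Y$ are $O(\alpha^2)$, and their variances add up to $O(L)$. A third-order expansion therefore gives, for bounded vectors $\vartheta$,
$$\ln\mathrm Ee^{\tau Y+\vartheta\cdot Z}=-\kappa_YL/2+\tfrac12\operatorname{Var}(\vartheta\cdot Z)+o(1).\tag{B.4}$$
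Under the tilted law the entries remain independent, and their probabilities change by factors $1+O(\alpha^2)$.

Write $X=c_1h+c_2\theta$, where $|c_1|\in\{1,2\}$. Changing $\xi_i^\mu$ from $-1$ to $+1$ changes $X$ by $2c_1r_\mu/(a\sqrt N)$. If two outcomes of probability at least $c$ have phases differing by $2\pi\phi$, the characteristic function has modulus at most $\exp(-c\operatorname{dist}(\phi,\mathbb Z)^2)$. The phase differences contributed by $Z$ have bounded sum of squares. Thus (R3) gives, for bounded $\vartheta'$,
$$|\mathrm E_{\rm tilt}\,e^{\mathrm i\omega X+\mathrm i\vartheta'\cdot Z}|\le Ce^{-c\min(\alpha\omega^2,\,p)}\qquad(|\omega|\le aL\sqrt N).\tag{B.5}$$

Esseen's inequality [16] bounds the probability of an interval of length $2u$ by $Cu$ times the integral of the modulus of the characteristic function over $|\omega|\le1/u$. Since $1/w\asymp\sqrt{LN}$, (B.5) bounds this tilted probability by $Cu\sqrt L$. Undo the tilt using (B.4), and bound $e^{|Z|}$ by the sum of $e^{\vartheta\cdot Z}$ over sign vectors $\vartheta$. This proves (B.1).

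Now take $\vartheta=0$ and $Y$ principal. Under the tilt, $(Y/v,Z)$ has mean $o(1)$, covariance tending to $I$, and uniformly small summands. It therefore converges to a standard normal vector. For integrable χ with compactly supported Fourier transform,
$$\frac vu\,\mathrm E_{\rm tilt}\big[\chi(Y/u)e^{\mathrm i\vartheta'\cdot Z}\big]=\frac1{2\pi}\int\hat\chi(u\omega/v)\,\mathrm E_{\rm tilt}\,e^{\mathrm i\omega Y/v+\mathrm i\vartheta'\cdot Z}\,d\omega\longrightarrow\frac{e^{-|\vartheta'|^2/2}}{\sqrt{2\pi}}\int\chi$$
whenever $w\le u=o(v)$. Indeed, (B.5) dominates the integrand for $\omega^2\le p$, and the rest contributes $O(\sqrt Ne^{-cp})$. Such test functions determine convergence, as in the standard proof of the local limit theorem [17, Ch. 10].

Undoing the tilt gives (B.2), since $\tau u\to0$. For (B.3), take $u=1/\tau$ and integrate $e^{-\tau Y}$ over $Y>y$. The interval bound above controls the tail of this integral.

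*Parts 1–3.* Part 1 follows from (B.1). Part 2 follows by summing (B.3) over the channels and averaging over $\xi_i$. Part 3 follows in the same way from (B.2). In both cases exceptional neurons contribute a fraction at most $e^{-cL}$, by (B.1), and they include all reversals. Shifts of size $O(u_*)$ are negligible on the scales α and $u$.

*Part 4.* Put $u=w\sqrt n=O(\alpha^{7/2})$. Then $u_*/u=O(\alpha)$. By (P1)–(P3), the mean of $(f'-f)/u$ is $o(1)$ and its centred version $Z$ is admissible. Moreover, $e\Delta h+\Delta\theta$ has variance $(1+o(1))u^2$.

If the decisions differ and $j-1\le|Z|<j$, the neuron is $Cju$-soft. By (B.1), this has probability at most
$$Cj\,e^{-j(1-o(1))}\,u\sqrt L\,e^{-\kappa L/2}.$$
There is a further factor $e^{-cL}$ if the neuron is $Cju$-exceptional, as it must be for a reversal. Summing over $j$, we may discard exceptional neurons and truncate $|Z|$.

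What remains is a change of sign of one principal form. Its limiting measure in (B.2) is that of $\{(y,\zeta):y(y+\zeta)<0\}$, namely $\mathrm E|\zeta|=\sqrt{2/\pi}$. Summing over channels gives
$$(1+o(1))\,\rho w\sqrt{2n/\pi}=(1+o(1))\sqrt{\Lambda n}/N .$$
Since $u_*=o(u)$, the enlarged and shrunk events have the same asymptotic probability. ∎
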